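# A short proof of the Araújo–Solano theorem on random non-uniformly expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo and Solano proved that, for random interval maps with non-positive Schwarzian derivative, almost every point whose fibre Lyapunov exponent exceeds a given $\lambda>0$ lies in the basin of one of finitely many ergodic absolutely continuous invariant measures. We give a short self-contained proof under weaker hypotheses. The minimum principle and a weighted count of monotonicity intervals yield one inequality, from which existence, ergodicity, finiteness and the covering property all follow.

## 1. The theorem

Let $X$ be a Polish space and $\alpha:X\to X$ a Borel map, not necessarily invertible, with an ergodic invariant probability $\nu$. Let $m$ be Lebesgue measure on $I=[0,1]$, and put $M=X\times I$ and $\rho=\nu\times m$. Consider a Borel skew-product
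$$\varphi(\theta,x)=(\alpha\theta,f_\theta(x)),\qquad \varphi^n(\theta,x)=(\alpha^n\theta,f^n_\theta(x)).$$
We write $A_\theta\subset I$ for the section of a set $A\subset M$. Our only hypothesis is the following.

**(H)** There are an integer $d\ge2$ and a Borel set $\Sigma\supset X\times\{0,1\}$ such that every $\Sigma_\theta$ is finite and cuts $I$ into at most $d$ open intervals. On each of them $f_\theta$ is $C^3$, with non-vanishing derivative and Schwarzian derivative $Sf_\theta\le0$.

The *basin* $\mathcal B(\mu)$ of a probability $\mu$ is the set of $z$ whose empirical measures $\frac1n\sum_{j<n}\delta_{\varphi^jz}$ converge weakly to $\mu$.

**Theorem 1.** *Assume (H) and let $\lambda>0$. Let $Z$ be the set of points whose orbit avoids $\Sigma$ and which satisfy*
$$\liminf_{n\to\infty}\frac1n\log|Df_\theta^n(x)|>\lambda .$$
*Then there are finitely many ergodic $\varphi$-invariant probabilities, absolutely continuous with respect to $\rho$, whose basins cover $Z$ up to a $\rho$-null set.*

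This contains the main theorem of Araújo and Solano [AS, Theorem A], in both its smooth and its discontinuous case. To see this, let $\Sigma$ consist of the critical points, the discontinuities and the endpoints. Almost every orbit avoids $\Sigma$, as noted below.

### Previous work

For a single multimodal map, the result is due to Keller [K], with $\limsup$ in place of $\liminf$. Buzzi [Bz] treated random Lasota–Yorke maps, and Solano [So] treated partially hyperbolic skew-products over expanding circle maps. Alves, Bonatti and Viana [ABV] treated maps in any dimension under a slow recurrence condition. More recently, Delplanque [D] treated single $C^r$ maps without a Schwarzian condition, using Yomdin theory and the entropy formula.

For an arbitrary ergodic base, the best result and the only proof I know are those of [AS]. That proof bounds the frequency of visits near the singular set and counts components by a block decomposition of itineraries. It then applies the Koebe principle and Pliss's lemma, and takes weak limits over the natural extension of the base. It needs separate arguments for the discontinuities of $\varphi$, for finiteness and for measurability.

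### What is new

The proof of Theorem 1 occupies Sections 2–4 and uses none of those steps. There are two simplifications.

1. Good times are defined by the *position* of a monotonicity interval among its neighbours, rather than by a length. The counting then reduces to the inequality $4+D\cdot D^{-1}\le5$, and the minimum principle replaces distortion estimates.
2. The construction starts from an *arbitrary open subset of one fibre*. The resulting estimate (Lemma 2) therefore holds for every Borel subset of $Z$, and gives finiteness together with existence. The good times need not be measurable in $\theta$.

The proof also removes several hypotheses of [AS]: almost everywhere continuity of $\alpha$ and of $\theta\mapsto f_\theta$, the bound on the derivatives, their equicontinuity, and non-recurrence of the discontinuities. Critical points and discontinuities may coexist.

Section 5 is not needed for Theorem 1. It recovers the other main results of [AS], and shows that $\liminf$ can be replaced by $\limsup$.

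Some of the underlying ideas are old. That expansion forces frequent large images, because otherwise there are too few monotonicity intervals, comes from [MS, Theorem V.3.2] and [So]. Trees with two kinds of children appear in [Bu, D]. The passage from a finitely additive invariant measure to a countably additive one is classical [YH, C, St]. Lemma 2 is akin to the mean constrictivity of [BNNT]. No result of these papers is assumed. We use only Birkhoff's theorem and standard measure theory.

### Elementary facts

Put $\Sigma^n=\bigcup_{j<n}\varphi^{-j}\Sigma$, with $\Sigma^0=\emptyset$. By induction, for $n\ge1$ the section $\Sigma^n_\theta$ is finite and cuts $I$ into at most $d^n$ intervals. On each of them $g=f_\theta^n$ is a diffeomorphism onto its image. Moreover $Sg\le0$, since $S(g_1\circ g_2)=(Sg_1\circ g_2)(g_2')^2+Sg_2$.

The identity $(|g'|^{-1/2})''=-\frac12\,Sg\,|g'|^{-1/2}$ shows that $|g'|^{-1/2}$ is convex on such an interval. This gives the *minimum principle*:
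$$|g'(x)|\ge\min\{|g'(u)|,|g'(v)|\}\qquad\text{for }u<x<v. \tag{1}$$

By Fubini's theorem, $\bigcup_n\Sigma^n$ is $\rho$-null. Since $\nu$ is invariant and each $f_\theta$ is a piecewise diffeomorphism, $\rho(A)=0$ implies $\rho(\varphi^{-1}A)=0$. The set $Z$ is Borel, and $\varphi(Z)\subset Z$ by the chain rule.

## 2. One fibre

Fix an integer $\ell$ with $e^{\lambda\ell}\ge12$. Put $D=d^\ell$, and define $\zeta>0$ by $D^\zeta=2$.

Let $\delta(\theta)>0$ be the least distance between two distinct points of $\Sigma^\ell_\theta$. This function is Borel. Indeed, $\{\delta<t\}$ is the projection of $\{(\theta,x,y):x,y\in\Sigma^\ell_\theta,\ 0<y-x<t\}$, and a Borel set with finite sections has Borel projection [Ke, Theorem 18.10].

Given $\theta$, write $\theta_k=\alpha^{k\ell}\theta$ and $g_k=f_\theta^{k\ell}$.

**Lemma 1.** *For every $\theta$ and every open $U\subset(0,1)$ there are Borel sets $H_k\subset U$, $k\ge0$, such that:*

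*(a) $m(H_k\cap g_k^{-1}F)\le m(U)\,m(F)/\delta(\theta_k)$ for every Borel set $F\subset I$;*

*(b) $\liminf_n\frac1n\sum_{k<n}1_{H_k}(x)\ge\zeta$ for almost every $x\in U\cap Z_\theta$.*

*Proof.* Let $\mathcal P_k$ be the set of components of $U\setminus\Sigma_\theta^{k\ell}$. Each $J\in\mathcal P_k$ is cut by $g_k^{-1}(\Sigma^\ell_{\theta_k})$ into $q\le D$ members $J_1<\dots<J_q$ of $\mathcal P_{k+1}$, its *children*. Call $J_i$ *inner* if $3\le i\le q-2$. Thus at most four children of $J$ are not inner. Let $H_k$ be the union of the inner children of all $J\in\mathcal P_k$.

(a) Suppose $J\in\mathcal P_k$ has an inner child. The intervals $g_k(J_2)$ and $g_k(J_{q-1})$ have both endpoints in $\Sigma^\ell_{\theta_k}$, so each has length at least $\delta(\theta_k)$. By the mean value theorem, $|g_k'|\ge\delta(\theta_k)/|J|$ at some point of $J_2$ and at some point of $J_{q-1}$. By (1), the same bound holds on all inner children of $J$. Since $g_k$ is injective on $J$,
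$$m(J\cap H_k\cap g_k^{-1}F)\le |J|\,m(F)/\delta(\theta_k). \tag{2}$$
This is trivially true if $J$ has no inner child. Summing over $J$ gives (a).

(b) The function $s_n=\sum_{k<n}1_{H_k}$ is constant on each $J\in\mathcal P_n$. Give $J$ the weight $D^{-s_n(J)}$. The total weight of its children is at most $4+D\cdot D^{-1}=5$ times its own weight. Hence, for each component $V$ of $U$,
$$\sum_{J\in\mathcal P_n,\ J\subset V}D^{-s_n(J)}\le5^n. \tag{3}$$
Since $\int_J|g_n'|\,dm\le1$, we get $\int_V|g_n'|D^{-s_n}\,dm\le5^n$. Therefore $\sum_n6^{-n}|g_n'|D^{-s_n}$ is integrable on $V$. It follows that, for almost every $x\in U$,
$$|g_n'(x)|\le6^nD^{s_n(x)}\qquad\text{for all large }n.$$
If $x\in Z_\theta$, then also $|g_n'(x)|\ge12^n$ for all large $n$. Together these give $D^{s_n(x)}\ge2^n$, that is, $s_n(x)\ge\zeta n$. ∎

## 3. Expanding orbits cannot stay in a small set

**Lemma 2.** *There are $b,c>0$ such that, for all Borel sets $G\subset Z$ and $A\subset M$ with $\rho(A)\le b$,*
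$$\liminf_{n\to\infty}\frac1n\sum_{j<n}\rho(G\setminus\varphi^{-j}A)\ge c\,\rho(G).$$

*Proof.* Choose $t>0$ with $\nu\{\delta<t\}\le\zeta/(8\ell)$, and put $b=t\zeta/(8\ell)$. Given $A$ with $\rho(A)\le b$, let
$$\psi_A(\theta)=\min\{1,\ m(A_\theta)/\delta(\theta)\}.$$
Then $\int\psi_A\,d\nu\le\nu\{\delta<t\}+b/t\le\zeta/(4\ell)$. By Birkhoff's theorem for $\alpha$, almost every $\theta$ satisfies
$$\limsup_n\frac1n\sum_{k<n}\psi_A(\theta_k)\le\lim_n\frac1n\sum_{j<n\ell}\psi_A(\alpha^j\theta)\le\frac\zeta4. \tag{4}$$

Fix such a $\theta$ with $m(G_\theta)>0$. Apply Lemma 1 to an open set $U\supset G_\theta$ with $m(U)\le2m(G_\theta)$. By (a) and the inclusion $H_k\subset U$,
$$\begin{aligned}
m(G_\theta\setminus g_k^{-1}A_{\theta_k})&\ge m(G_\theta\cap H_k)-m(H_k\cap g_k^{-1}A_{\theta_k})\\
&\ge m(G_\theta\cap H_k)-2m(G_\theta)\,\psi_A(\theta_k).
\end{aligned}$$
Average over $k$. By (b), Fatou's lemma and (4),
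$$\liminf_n\frac1n\sum_{k<n}m(G_\theta\setminus g_k^{-1}A_{\theta_k})\ge\frac\zeta2\,m(G_\theta).$$

This inequality is trivial when $m(G_\theta)=0$. It no longer involves $U$ or $H_k$: the sets on the left are the sections of the Borel sets $G\setminus\varphi^{-k\ell}A$. Integrating in $\theta$ and using Fatou's lemma again,
$$\liminf_n\frac1n\sum_{k<n}\rho(G\setminus\varphi^{-k\ell}A)\ge\frac\zeta2\,\rho(G).$$
The times not divisible by $\ell$ contribute non-negative terms, so the lemma holds with $c=\zeta/(2\ell)$. ∎

## 4. Proof of Theorem 1

We may assume $\rho(Z)>0$.

**Finiteness.** Call a Borel set $G\subset Z$ *invariant* if $G=Z\cap\varphi^{-1}G$. These sets form a $\sigma$-algebra on $Z$. Lemma 2 with $A=G$ shows that an invariant set has measure $0$ or measure greater than $b$.

So a partition of $Z$ into invariant sets of positive measure has fewer than $1/b$ members. Take one with as many members as possible, and let $G$ be a member. By maximality, every invariant subset of $G$ is null or has full measure in $G$. It suffices to find an ergodic invariant probability $\mu\ll\rho$ whose basin contains almost all of $G$.

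**Existence.** Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For Borel $A\subset M$, put
$$L(A)=\lim_{n\to\mathcal U}\frac1n\sum_{j<n}\rho(G\cap\varphi^{-j}A).$$
Then $L$ is finitely additive, $L(\varphi^{-1}A)=L(A)$, and $L$ vanishes on $M\setminus G$ and on $\rho$-null sets. Define an outer measure by
$$\mu(E)=\inf\Big\{\sum_{i\ge1}L(A_i):\ E\subset\bigcup_{i\ge1}A_i,\ A_i\text{ Borel}\Big\}.$$
Every Borel set $A$ satisfies Carathéodory's criterion, because $L(A_i)=L(A_i\cap A)+L(A_i\setminus A)$. So $\mu$ is a Borel measure. Since $\mu\le L$, it is finite, absolutely continuous and carried by $G$.

Pulling back covers gives $\mu(\varphi^{-1}A)\le\mu(A)$. The same inequality for $M\setminus A$ forces equality, so $\mu$ is invariant.

To see that $\mu\ne0$, let $(A_i)$ be a Borel cover of $M$. For large $N$, the set $A=M\setminus(A_1\cup\dots\cup A_N)$ has $\rho(A)\le b$. By Lemma 2,
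$$\sum_iL(A_i)\ge L(M\setminus A)\ge c\,\rho(G).$$
Thus $\mu(M)\ge c\,\rho(G)>0$. Normalize $\mu$ to be a probability.

**Ergodicity and the basin.** Let $E=\varphi^{-1}E$ be Borel. Then $G\cap E$ is invariant, so one of $G\cap E$ and $G\setminus E$ is $\rho$-null, and hence $\mu$-null. Thus $\mu$ is ergodic.

Weak convergence of probabilities on a Polish space is determined by countably many bounded continuous functions. So $E=\mathcal B(\mu)$ is Borel, and $\mu(E)=1$ by Birkhoff's theorem. Also $E=\varphi^{-1}E$. The set $G\cap E$ has $\mu$-measure one, so it is not $\rho$-null. Therefore $\rho(G\setminus E)=0$. ∎

## 5. Complements

### 5.1 Theorems B and C of [AS]

Apply Theorem 1 with $\lambda=1,\frac12,\frac13,\dots$. We obtain countably many ergodic absolutely continuous invariant probabilities whose basins contain almost every point with positive lower exponent. This is [AS, Theorem B].

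Now suppose $\rho(Z)=1$, and let $\mu_i$ be the measures of Theorem 1. The marginal of $\mu_i$ on $X$ is invariant and absolutely continuous with respect to the ergodic measure $\nu$, so it equals $\nu$. Since $\mu_i\ll\rho$ and $\mu_i(\mathcal B(\mu_i))=1$, it follows that $m(\mathcal B(\mu_i)_\theta)>0$ for almost every $\theta$.

For $x\in\mathcal B(\mu_i)_\theta$, the random orbit $(f_\theta^nx)$ equidistributes to the marginal of $\mu_i$ on $I$, which is absolutely continuous. By Fubini's theorem, these sections almost surely cover almost all of $I$. This is [AS, Theorem C], of which their Corollary D is a special case.

### 5.2 Upper exponents

**Theorem 2.** *Theorem 1 also holds for the larger set $Z^+$ defined with $\limsup$ in place of $\liminf$.*

*Proof.* Keep the constants and the construction of Sections 2 and 3. If $n=\lceil j/\ell\rceil$, then $f^j_\theta$ is injective on each member of $\mathcal P_n$. So (3) gives, as before, $|Df_\theta^j|\le6^nD^{s_n}$ for all large $j$, almost everywhere on $U$. At a point of $Z^+_\theta$ we have $|Df^j_\theta|\ge12^{n-1}$ for infinitely many $j$. Hence
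$$\limsup_n s_n/n\ge\zeta\quad\text{almost everywhere on }U\cap Z_\theta^+. \tag{5}$$

Put $\Phi=\varphi^\ell$. Let $G\subset Z^+$ be invariant with $\rho(G)>0$, and let $\rho(A)\le b/2$. We claim that
$$\frac1N\sum_{k<N}\rho(G\setminus\Phi^{-k}A)>\frac{\zeta b}8\qquad\text{for every }N\ge1. \tag{6}$$
Given (6), Section 4 applies with $b/2$ in place of $b$ and $\zeta b/(8\ell)$ in place of $c\,\rho(G)$.

Suppose (6) fails for some $N$. Let $A'$ be the set of $z\in G$ such that $\Phi^kz\notin A$ for more than $\zeta N/4$ values of $k<N$. Markov's inequality gives $\rho(A')\le b/2$, so $A^*=A\cup A'$ has measure at most $b$. During any $N$ consecutive times, a $\Phi$-orbit in $G$ lies outside $A^*$ at most $\zeta N/4$ times, because at the first such time it lies in $G\setminus A'$.

Fix $\theta$ with $m(G_\theta)>0$ for which (4) holds for $A^*$. Choose an open set $U\supset G_\theta$ with
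$$m(U\setminus G_\theta)<\tfrac\zeta2\,m(G_\theta).$$
Regard $U$ as a probability space with normalized Lebesgue measure, and put
$$\mathcal F_i=\sigma(\mathcal P_{iN}),\qquad \xi_i=(s_{(i+1)N}-s_{iN})/N,\qquad u_i=\mathbb E[1_{U\setminus G_\theta}\mid\mathcal F_i].$$
With sums over $iN\le k<(i+1)N$, the previous paragraph gives
$$\xi_i\le1_{U\setminus G_\theta}+\frac\zeta4+\frac1N\sum_k1_{H_k\cap g_k^{-1}A^*_{\theta_k}}.$$
Since $\mathcal P_k$ refines $\mathcal P_{iN}$, estimate (2) yields
$$\mathbb E[\xi_i\mid\mathcal F_i]\le u_i+\frac\zeta4+\frac1N\sum_k\psi_{A^*}(\theta_k).$$

The bounded martingale $u_i$ converges almost everywhere to some $u\ge0$ with $\int_Uu\,dm=m(U\setminus G_\theta)$. As $\xi_i$ is $\mathcal F_{i+1}$-measurable, the variables $\xi_i-\mathbb E[\xi_i\mid\mathcal F_i]$ are bounded martingale differences, so their averages tend to $0$ almost everywhere. With (4), this gives $\limsup_n s_n/n\le u+\zeta/2$ almost everywhere.

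By (5), $u\ge\zeta/2$ almost everywhere on $G_\theta$. Integrating contradicts the choice of $U$. ∎

### 5.3 Higher-dimensional fibres

Theorem E of [AS] is a companion result in which the fibre is a compact Riemannian manifold $Y$, with normalized volume $m$, and slow recurrence is assumed. Sections 3 and 4 use the fibre dynamics only through Lemma 1 and the fact that preimages of null sets are null. So it suffices to prove Lemma 1 in this setting. We do so with a version of the hyperbolic times of [ABV].

**Setting.** The set $\Sigma\subset X\times Y$ is Borel with finite sections, and $f_\theta$ is a $C^1$ local diffeomorphism off $\Sigma_\theta$. In particular, preimages of null sets are null. Put $r(\theta,x)=\min\{1,\operatorname{dist}(x,\Sigma_\theta)\}$, with the usual convention $\operatorname{dist}(x,\emptyset)=1$. Conditions (S1)–(S3) of [AS] provide $C>1$ and $\beta\ge1$ such that, writing $r=r(\theta,x)$:

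- $\|Df_\theta(x)\|\le Cr^{-\beta}$;
- if $\operatorname{dist}(x,y)<r/2$, then each of $\log\|Df_\theta^{-1}\|$ and $\log|\det Df_\theta|$ changes by at most $Cr^{-\beta}\operatorname{dist}(x,y)$ between $x$ and $y$.

For $\eta\in(0,1)$, let $r_\eta=r$ where $r<\eta$, and $r_\eta=1$ elsewhere. Then $r_\eta\le\min\{1,r/\eta\}$, so
$$a(\theta,x):=\beta\log r_\eta(\theta,x)-\log\|Df_\theta(x)^{-1}\|\le K:=\log(C\eta^{-\beta}).$$
Theorem E assumes, on a given set, that the upper Birkhoff average of $\log\|Df^{-1}\|$ is less than $-2\lambda$, and that the upper average of $-\log r_\eta$ can be made uniformly small by the choice of $\eta$. So for some $\eta$, almost all of that set lies in
$$Z=\Big\{z\notin\textstyle\bigcup_n\Sigma^n:\ \liminf_n\frac1n\sum_{j<n}a(\varphi^jz)>\frac32\lambda\Big\}.$$
This set is Borel and forward invariant. We prove Lemma 1 for it, with $\ell=1$, $\zeta=\lambda/(2K)$ and constant $\delta$.

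**Good times.** Let $z=(\theta,x)\in Z$, and write $\varphi^jz=(\theta_j,x_j)$. Call $n\ge1$ a *record* if $\sum_{j=i}^{n-1}(a(\varphi^jz)-\lambda)\ge0$ for all $0\le i<n$. The running maximum of the sums $\sum_{j<n}(a(\varphi^jz)-\lambda)$ eventually exceeds $\lambda n/2$. It increases only at records, and by at most $K$ each time. So records have lower density at least $\zeta$. (This is Pliss's argument.)

**Inverse branches.** Fix $\kappa>0$ such that $\kappa\eta^{-\beta}$ is less than both $1/2$ and the injectivity radius of $Y$, and such that $C\kappa\eta^{-\beta}\sum_{k\ge1}e^{-\lambda k/2}\le\lambda/2$. At a record $n$, put $R_n=\kappa$ and, for $i<n$,
$$R_i=\kappa\prod_{j=i}^{n-1}\Big(e^{\lambda/2}\|Df_{\theta_j}(x_j)^{-1}\|\Big)\le\kappa\eta^{-\beta}e^{-\lambda(n-i)/2}\,r(\theta_i,x_i)^\beta.$$
Then $R_i<r(\theta_i,x_i)/2$ and $\sum_{i<n}C\,r(\theta_i,x_i)^{-\beta}R_i\le\lambda/2$. Consequently $\|Df_{\theta_i}^{-1}\|\le R_i/R_{i+1}$ on the closed ball $\overline B(x_i,R_i)$. Lifting radial geodesics therefore gives an inverse branch $B(x_{i+1},R_{i+1})\to B(x_i,R_i)$ that sends $x_{i+1}$ to $x_i$.

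The composition of these branches is an inverse branch
$$h:B(x_n,\kappa)\to B(x,e^{-\lambda n/2})$$
of $f^n_\theta$. By the same sum, its Jacobian varies by a factor of at most $e^\lambda$.

**Conclusion.** Given an open set $U\subset Y$, let $H_n$ be the set of $x\in Z_\theta$ for which $n$ is a record and $B(x,e^{-\lambda n/2})\subset U$. Property (b) is immediate.

For (a), fix a finite cover of $Y$ by balls $W$ of radius $\kappa/2$. For each $W$, the set $H_n\cap(f_\theta^n)^{-1}W$ is covered by open sets $h(W)\subset U$, with $h$ as above. Since $W$ is connected, two inverse branches over $W$ either coincide or have disjoint images. Also
$$m(h(W\cap F))\le e^\lambda\, m(h(W))\,m(F)/m(W).$$
Summing over $h$ and $W$ gives (a), with $1/\delta=e^\lambda\sum_W1/m(W)$. This proves [AS, Theorem E]. ∎
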